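\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\gep}{\varepsilon}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\Tm}{T_{\rm mix}}

\title[A short proof of cutoff for SEP on the complete graph]{A short proof of cutoff for the simple exclusion process on the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lacoin and Leblond proved that the exclusion process with $1\ll k\le n/2$ particles on the complete graph with $n$ vertices has cutoff at time $\frac12 n\log\min(k,\sqrt n)$, with a window of order $n$. We give a short, self-contained proof of this theorem in a non-asymptotic form, valid for all $n$ and $k$. At any time, the law of the process is obtained by pinning some of the particles at their initial positions and placing the others uniformly. The number of pinned particles is a pure death chain, and its expectation is all that the upper bound requires.
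\end{abstract}

\maketitle

\section{Introduction}

Place $k$ indistinguishable particles on distinct sites of $[n]:=\{1,\dots,n\}$. At each step, draw two sites independently and uniformly, and swap their contents. The resulting Markov chain is the simple exclusion process on the complete graph, a lazy version of the Bernoulli--Laplace urn. Since particles and holes play the same role, we assume throughout that $1\le k\le n/2$.

Formally, we identify a configuration with its set of occupied sites, so that the state space is
\begin{equation}
\Omega:=\{\eta\subset[n] \ : \ |\eta|=k\}.
\end{equation}
The transition kernel $P$ applies to $\eta$ each transposition of $[n]$ with probability $2/n^2$, and the identity with probability $1/n$. The uniform measure $\pi$ on $\Omega$ is invariant. If $\mu_t^\xi$ is the law at time $t$ of the chain $(\eta_t)_{t\ge0}$ started from $\xi$, the distance to equilibrium is
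\begin{equation}
d^{(n)}(t):=\max_{\xi\in\Omega}\|\mu^\xi_t-\pi\|,
\qquad\text{where}\quad
\|\mu-\pi\|:=\frac12\sum_{\eta\in\Omega}|\mu(\eta)-\pi(\eta)|.
\end{equation}
Non-integer times are rounded down. We set $d^{(n)}(t):=1$ for $t<0$, so that a lower bound at a negative time is an empty statement.

Our aim is to give a simple proof of the main theorem of \cite{LL}.

\begin{theorem}[Lacoin and Leblond]\label{main}
Let $k=k(n)$ tend to infinity, and set
\begin{equation}
t_n:=\begin{cases}
\frac14 n\log n & \text{if } k/\sqrt n\to\infty,\\
\frac12 n\log k & \text{if } k/\sqrt n\to0,\\
\text{either of these} & \text{if } k/\sqrt n\to l\in(0,\infty).
\end{cases}
\end{equation}
To each $\gep>0$ there corresponds $\beta>0$ such that, for all $n$,
\begin{equation}
d^{(n)}(t_n+\beta n)\le\gep
\qquad\text{and}\qquad
d^{(n)}(t_n-\beta n)\ge1-\gep.
\end{equation}
\end{theorem}

We obtain the three regimes at once from the following estimate.

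\begin{theorem}\label{bounds}
Let $\lambda:=1-2/n$ and $u_t:=\min(k,\sqrt n)\,\lambda^t$. For all $1\le k\le n/2$ and all integers $t\ge0$,
\begin{equation}\label{twosided}
\left(\frac{u_t}{u_t+4}\right)^2\le d^{(n)}(t)\le 2u_t.
\end{equation}
\end{theorem}

The abrupt transition described by Theorem \ref{main} is called \emph{cutoff}. For this model it was first proved by Diaconis and Shahshahani \cite{DS}, for $k=n/2$, using spherical functions; see also Donnelly, Lloyd and Sudbury \cite{DLS}. The proof in \cite{LL} treats small and large $k$ separately. For large $k$, its upper bound couples two birth and death chains, dominates their coalescence time by a hitting time of a random walk, and concludes with the reflection principle and a central limit theorem. Another probabilistic proof for $k=n/2$ appears in \cite{BBL}, and the limit profile was found by Olesker-Taylor and Schmid \cite{OS}. Hermon, Kozma and Salez \cite{HKS} recently proved cutoff on a large class of graphs, under a heat kernel condition which excludes the complete graph.

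The simplest earlier route that we know of is that of Forsstr\"om and Jonasson \cite{FJ}, who work in continuous time. They compute all the eigenvalues and their multiplicities by linear algebra, express the $L^2$ distance as a spectral sum, and estimate this sum. This gives the upper bound for $k\ge\sqrt n$. As they point out, smaller $k$ and the lower bound call for separate arguments.

\medskip

Our proof needs no diagonalization, spectral sum, coupling or limit theorem. We show that $\mu^\xi_t$ is exactly the law obtained by pinning a random number $N_t$ of the initial particles and placing the others uniformly, and that $\bbE[N_t]\le2k\lambda^t$. Pinning $j$ particles moves $\pi$ by at most $j\min(1,\sqrt n/k)$ in total variation. The product of these two bounds is $2u_t$.

The method has the following antecedents. Our representation is an intertwining, as in the strong stationary duality of Diaconis and Fill \cite{DF}. After projection, it is an instance of the intertwining of a birth and death chain with a one-directional chain built from its eigenvalues, due to Diaconis and Miclo \cite{DM} and Fill \cite{F}. The computation behind it is closely related to the one that yields the spectrum in \cite{FJ}. Uniform measures with a random set of pinned points were used by Jain and Sawhney \cite{JS} to approximate the random transposition walk, by Fourier analysis. Shen \cite{S} extended this to decks with repeated cards and suggested applying it to the Bernoulli--Laplace urn. What we add is that for the exclusion process such a description is exact and takes a few lines to check, and that it gives the sharp total variation bound if one does not wait for $N_t$ to reach zero. Our lower bound is the standard second moment argument (see \cite{W} and \cite[Chapter 7]{LPW}), applied to the same statistic as in \cite{LL}. Their variance computation is replaced by a one-line induction. None of the cited results is used in the proof.

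\medskip

The remaining sections proceed as follows.
\begin{itemize}
\item Section \ref{death} expresses $\mu_t^\xi$ in terms of a pure death chain.
\item Section \ref{proofbounds} contains the proof of Theorem \ref{bounds}.
\item Section \ref{cutoff} deduces Theorem \ref{main}, and shows that the order of the window cannot be improved.
\end{itemize}

\section{Reduction to a pure death chain}\label{death}

From now on the initial configuration $\xi$ is fixed and arbitrary, and $\mu_t:=\mu_t^\xi$. We abbreviate $S\cup\{y\}$ and $S\setminus\{x\}$ to $S+y$ and $S-x$.

For $S\subset[n]$ with $|S|\le k$, let $\nu_S$ be the uniform measure on the configurations containing $S$. If $|S|=j<k$, a site $y\notin S$ is occupied with probability $\frac{k-j}{n-j}$ under $\nu_S$. Conditioning on this event gives
\begin{equation}\label{cond}
\nu_{S+y}(\eta)=\frac{n-j}{k-j}\,\ind_{\{y\in\eta\}}\,\nu_S(\eta).
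\end{equation}
Every configuration containing $S$ has $k-j$ particles outside $S$, so summing over $y$ yields
\begin{equation}\label{avg}
\sum_{y\notin S}\nu_{S+y}=(n-j)\,\nu_S.
\end{equation}

For $0\le j\le k$, define the measure with $j$ pinned particles by
\begin{equation}
\rho_j:=\binom kj^{-1}\sum_{S\subset\xi,\ |S|=j}\nu_S.
\end{equation}
Thus $\rho_k=\mu_0$ and $\rho_0=\pi$. Let $(N_t)_{t\ge0}$ be the Markov chain which starts from $N_0=k$, jumps from $j$ to $j-1$ with probability
\begin{equation}
p_j:=\frac{2j(n-j+1)}{n^2},
\end{equation}
and stays put otherwise. Note that $p_0=0$, and that $p_j\le 2j/n\le1$.

\begin{proposition}\label{mixture}
For every $t\ge0$, we have $\mu_t=\bbE[\rho_{N_t}]$.
\end{proposition}

\begin{proof}
Let $|S|=j\in\{1,\dots,k\}$. A transposition $\tau$ maps $\nu_S$ to $\nu_{\tau(S)}$, and $\tau(S)=S$ unless $\tau$ exchanges some $x\in S$ with some $y\notin S$. Hence
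\begin{equation}
\nu_SP-\nu_S=\frac2{n^2}\sum_{x\in S}\sum_{y\notin S}\left(\nu_{S-x+y}-\nu_S\right)
=\frac{2(n-j+1)}{n^2}\sum_{x\in S}\left(\nu_{S-x}-\nu_S\right).
\end{equation}
For the second equality, add the vanishing term $y=x$ to the inner sum and apply \eqref{avg} to $S-x$. Now average over the $j$-subsets $S$ of $\xi$. Removing a uniform element from a uniform $j$-subset leaves a uniform $(j-1)$-subset, so
\begin{equation}
\rho_jP=(1-p_j)\rho_j+p_j\rho_{j-1}.
\end{equation}
Since also $\rho_0P=\rho_0$, we get $\bbE[\rho_{N_t}]P=\bbE[\rho_{N_{t+1}}]$, and the result follows by induction from $\mu_0=\rho_k$.
\end{proof}

The only information that we need about the death chain is a bound on its mean.

\begin{lemma}\label{mean}
For every $t\ge0$, we have $\bbE[N_t]\le2k\lambda^t$.
\end{lemma}

\begin{proof}
Set $f(j):=j/(n-j)$. For $1\le j\le k$,
\begin{equation}
p_j\big(f(j)-f(j-1)\big)=p_j\,\frac{n}{(n-j)(n-j+1)}=\frac2n f(j).
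\end{equation}
As $f(0)=0$, this gives $\bbE[f(N_{t+1})\mid N_t]=\lambda f(N_t)$. Therefore
\[
\bbE[N_t]\le n\,\bbE[f(N_t)]=\frac{nk}{n-k}\lambda^t\le2k\lambda^t.\qedhere
\]
\end{proof}

\section{Bounds on the distance to equilibrium}\label{proofbounds}

In this section we prove Theorem \ref{bounds}. Both halves use an elementary fact. If $Z$ is the size of the intersection of a fixed $r$-subset and a uniform random $r$-subset of a set with $M\ge2$ elements, then
\begin{equation}\label{hyp}
\var(Z)\le\bbE[Z]=r^2/M.
\end{equation}
Indeed, $Z$ is a sum of $r$ indicators of mean $r/M$, and they are negatively correlated because $\frac{r(r-1)}{M(M-1)}\le\frac{r^2}{M^2}$.

\subsection{Upper bound}

We compare $\rho_j$ with $\pi$ by pinning the particles one at a time.

\begin{lemma}\label{pin}
For $0\le j\le k$, we have $\|\rho_j-\pi\|\le j\min(1,\sqrt n/k)$.
\end{lemma}

\begin{proof}
Since $\rho_0=\pi$ and the distance is at most $1$, there is nothing to prove if $k\le\sqrt n$. Assume $k>\sqrt n$, which forces $\sqrt n>2$. If $j>k/2$, the claimed bound exceeds $1$, so we may also assume $j\le k/2$.

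Let $i<j$, let $S$ be an $i$-subset of $\xi$, and set $Z(\eta):=|\eta\cap(\xi\setminus S)|$. Under $\nu_S$, the set $\eta\setminus S$ is a uniform $(k-i)$-subset of $[n]\setminus S$. By \eqref{hyp}, $Z$ has mean $z:=(k-i)^2/(n-i)$ and variance at most $z$. By \eqref{cond}, the measure
\begin{equation}
\nu_S^+:=\frac1{k-i}\sum_{y\in\xi\setminus S}\nu_{S+y}
\end{equation}
has density $Z/z$ with respect to $\nu_S$. The Cauchy--Schwarz inequality then gives
\begin{equation}
\|\nu_S^+-\nu_S\|=\frac{\bbE_{\nu_S}|Z-z|}{2z}\le\frac1{2\sqrt z}=\frac{\sqrt{n-i}}{2(k-i)}\le\frac{\sqrt n}{k}.
\end{equation}
The averages over $S$ of $\nu_S^+$ and $\nu_S$ are $\rho_{i+1}$ and $\rho_i$. Hence $\|\rho_{i+1}-\rho_i\|\le\sqrt n/k$, and it remains to sum over $0\le i<j$.
\end{proof}

Proposition \ref{mixture}, the triangle inequality, and Lemmas \ref{pin} and \ref{mean} now give
\begin{equation}
\|\mu_t-\pi\|\le\bbE\big[\|\rho_{N_t}-\pi\|\big]\le\min(1,\sqrt n/k)\,\bbE[N_t]\le2u_t.
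\end{equation}
This is the upper bound in \eqref{twosided}. \qed

\subsection{Lower bound}

Set $W(\eta):=|\eta\cap\xi|$ and $W_t:=W(\eta_t)$. By \eqref{hyp}, under $\pi$ the variable $W$ has mean $m:=k^2/n$ and variance at most $m$. The variance of $W_t$ is bounded by its mean as well.

\begin{lemma}\label{moments}
For every $t\ge0$, we have $\var(W_t)\le\bbE[W_t]=m+(k-m)\lambda^t$.
\end{lemma}

\begin{proof}
Given $W_t=i$, the increment $W_{t+1}-W_t$ is $+1$ with probability $a_i:=2(k-i)^2/n^2$, is $-1$ with probability $b_i:=2i(n-2k+i)/n^2$, and is $0$ otherwise. We have $a_i-b_i=(1-\lambda)(m-i)$, so
\begin{equation}\label{drift}
\bbE[W_{t+1}\mid W_t]=\lambda W_t+(1-\lambda)m.
\end{equation}
Together with $W_0=k$, this gives the mean. Next, since $n-2k\le\lambda n$,
\begin{equation}
\var(W_{t+1}\mid W_t=i)\le a_i+b_i=\frac2{n^2}\big(k^2+i(n-2k)-2i(k-i)\big)\le(1-\lambda)(m+\lambda i).
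\end{equation}
The inequality $\var(W_t)\le\bbE[W_t]$ is clear for $t=0$. If it holds at time $t$, then the law of total variance and \eqref{drift} give
\begin{align*}
\var(W_{t+1})&\le\lambda^2\,\bbE[W_t]+(1-\lambda)\big(m+\lambda\,\bbE[W_t]\big)\\
&=\lambda\,\bbE[W_t]+(1-\lambda)m=\bbE[W_{t+1}].\qedhere
\end{align*}
\end{proof}

We may assume $u_t>0$. The means of $W$ under $\mu_t$ and $\pi$ differ by
\[
\delta:=(k-m)\lambda^t\ge k\lambda^t/2.
\]
Center $W$ at their midpoint by setting $g:=W-m-\delta/2$. Our two variance bounds give
\begin{equation}
\sum_{\eta}g(\eta)^2\big(\mu_t(\eta)+\pi(\eta)\big)\le(m+\delta)+m+\delta^2/2.
\end{equation}
By Cauchy--Schwarz and $|\mu_t-\pi|\le\mu_t+\pi$, we deduce that
\begin{equation}
\delta^2=\Big(\sum_\eta g(\eta)\big(\mu_t(\eta)-\pi(\eta)\big)\Big)^2\le\|\mu_t-\pi\|\,\big(\delta^2+2\delta+4m\big).
\end{equation}
Consequently
\begin{equation}
\frac1{\|\mu_t-\pi\|}\le1+\frac2\delta+\frac{4m}{\delta^2}
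\le1+\frac4{k\lambda^t}+\frac{16}{n\lambda^{2t}}\le\left(1+\frac4{u_t}\right)^2,
\end{equation}
which is the lower bound in \eqref{twosided}. \qed

\section{The cutoff time and its window}\label{cutoff}

In this section we deduce Theorem \ref{main}. Set $L:=\min(k,\sqrt n)$ and $t_*:=\frac n2\log L$. Let $\gamma>0$, and let $t\ge0$ be an integer.

If $t\ge t_*+\gamma n-1$, then $\lambda\le e^{-2/n}$ gives $u_t\le e^{1-2\gamma}$. By Theorem \ref{bounds},
\begin{equation}\label{after}
d^{(n)}(t)\le2e^{1-2\gamma}.
\end{equation}

If $t\le t_*-\gamma n$, then $t_*>0$, so $k\ge2$ and $n\ge4$. Using $\log\lambda\ge-2/(n-2)$ and $L\le\sqrt n$, we find
\[
\log u_t\ge\log L-\frac n{n-2}(\log L-2\gamma)\ge2\gamma-\frac{\log n}{n-2}\ge2\gamma-1.
\]
By Theorem \ref{bounds} and $(1+s)^{-2}\ge1-2s$,
\begin{equation}\label{before}
d^{(n)}(t)\ge1-8/u_t\ge1-8e^{1-2\gamma}.
\end{equation}

In each of the three regimes of Theorem \ref{main}, the sequence $|t_n-t_*|/n$ converges, so it is bounded by some constant $C$. Choose $\gamma>0$ such that $8e^{1-2\gamma}\le\gep$. Then \eqref{after} and \eqref{before} prove the theorem with $\beta:=\gamma+C$. \qed

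\begin{rem}\rm
The optimality of the window, also noted in \cite{LL}, follows from the same estimate. Let $\Tm(\gep):=\min\{t\ge0: d^{(n)}(t)\le\gep\}$ and fix $\gep\le1/4$. For large $n$ we have $d^{(n)}(0)=1-\binom nk^{-1}>1-\gep$, so $s:=\Tm(1-\gep)-1$ is nonnegative. The upper bound in \eqref{twosided} gives $u_s\ge3/8$, and the lower bound at $t:=\Tm(\gep)$ gives $u_t\le8\sqrt\gep$. Hence $\lambda^{t-s}\le22\sqrt\gep$, and
\[
\liminf_{n\to\infty}\frac{\Tm(\gep)-\Tm(1-\gep)}n\ge\frac14\log\frac1\gep-\frac12\log22.
\]
The right-hand side tends to infinity as $\gep\to0$.
\end{rem}

\end{document}
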